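\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Sc}{\mathcal S}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short proof of the Reshetnyak formulas]{Ray transform of symmetric tensor fields: a short proof of the higher order Reshetnyak formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Reshetnyak formula of Krishnan and Sharafutdinov for the ray transform on $\R^n$, for every order $r$ and every tensor rank $m$. The operator defining the Sobolev norms on the manifold of lines is identified with $\Delta_v-X^2$, where $\Delta_v$ is the vertical Laplacian and $X$ is the geodesic vector field on the unit tangent bundle of $\Sb^{n-1}$. The differential operators $A^{(m,r,l)}$ of the formula are then obtained in closed form, and their properties can be read off. A conjecture of the same authors on the first order formula follows.
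\end{abstract}

\maketitle

\section{Introduction}

In X-ray, Doppler and linearized travel time tomography, one measures integrals over lines of a symmetric tensor field of rank $0$, $1$ and $2$ respectively. These integrals form the ray transform $If$ of the field $f$. A Reshetnyak formula is an equality between a norm of a solenoidal field $f$ and a norm of $If$. It gives stability of the reconstruction, and it shows that the range of $I$ is closed.

Krishnan and Sharafutdinov \cite{KS1} found such a formula for norms that involve any number $r$ of derivatives with respect to the direction of a line. Their proof rests on long calculations in coordinates. The purpose of this paper is to derive their theorem from one geometric observation. A rotation that tilts the direction $\xi$ of a line moves $\xi$ either towards the frequency $y$ or orthogonally to $y$. Rotations of the first kind give the geodesic flow of the sphere, and those of the second kind give the vertical Laplacian.

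\section{Summary of earlier results}

We fix the notation and then review the known formulas.

\subsection{The ray transform}
Throughout, $n\ge2$ and $m\ge0$. Let $S^m\R^n$ be the space of complex symmetric tensors of rank $m$, with the Hermitian product $\la g,h\ra=\sum g_{p_1\dots p_m}\overline{h_{p_1\dots p_m}}$. The $m$th tensor power of a vector $a$ is denoted by $a^m$. We identify the oriented line $x+\R\xi$ with a point of
$$
T\Sb^{n-1}=\{(x,\xi)\in\R^n\times\R^n\mid |\xi|=1,\ \la x,\xi\ra=0\}.
$$
The {\it ray transform} $I:\Sc(\R^n;S^m\R^n)\to\Sc(T\Sb^{n-1})$ acts between Schwartz spaces by
$$
If(x,\xi)=\int_{\R}\la f(x+\tau\xi),\xi^m\ra\,d\tau .
$$
The Fourier transforms on these two spaces are
$$
\wh f(y)=\frac1{(2\pi)^{n/2}}\int_{\R^n}e^{-\mathrm i\la y,x\ra}f(x)\,dx,\quad
\wh\varphi(y,\xi)=\frac1{(2\pi)^{(n-1)/2}}\int_{\xi^\perp}e^{-\mathrm i\la y,x\ra}\varphi(x,\xi)\,dx .
$$
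Fubini's theorem on $\R^n=\xi^\perp\oplus\R\xi$ gives the slice theorem
\begin{equation}\label{slice}
\wh{If}(y,\xi)=(2\pi)^{1/2}\la\wh f(y),\xi^m\ra\qquad\big((y,\xi)\in T\Sb^{n-1}\big).
\end{equation}
A field is {\it solenoidal} if $\sum_p\partial f_{pp_2\dots p_m}/\partial x_p=0$; there is no condition if $m=0$. Solenoidal Schwartz fields form the space $\Sc_{sol}(\R^n;S^m\R^n)$.

For $s\in\R$ and $t>-(n-1)/2$, set
\begin{equation}\label{Hst}
(\varphi,\psi)_{H^s_t(T\Sb^{n-1})}=\frac1{2\pi|\Sb^{n-2}|}
\int_{\Sb^{n-1}}\int_{\xi^\perp}|y|^{2t}(1+|y|^2)^{s-t}\,
\wh\varphi(y,\xi)\overline{\wh\psi(y,\xi)}\,dy\,d\xi ,
\end{equation}
where $|\Sb^{n-2}|=2\pi^{(n-1)/2}/\Gamma(\frac{n-1}2)$. This is the normalization of \cite{KS1}.

\subsection{Known Reshetnyak formulas}
Reshetnyak's original identity concerns the Radon transform on $L^2(\R^n)$. Sharafutdinov extended it to weighted Sobolev spaces \cite{Sh2} and to all orders \cite{Sh4}; see \cite{T} for an isometry for the $k$-plane transform. For the ray transform, the following are known:
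\begin{enumerate}
\item the formula of order $0$ for tensor fields \cite{Sh1,Sh2};
\item a formula of order $1$ for functions \cite{Sh3};
\item the formula of any integer order $r\ge0$ for tensor fields \cite[Theorems 5.1 and 5.3]{KS1}, applied to range characterization in \cite{KS2};
\item for $n=2$ and differently defined norms, a formula of any real order, proved by Fourier series \cite{AKS}.
\end{enumerate}
Statements and formulas of \cite{KS1} are numbered as in its arXiv version.

We prove (3), for which we know of no proof other than the original one. That proof has three laborious parts: the calculation of the adjoints of certain vector fields on $T\Sb^{n-1}$, the conversion of second partial derivatives of a tensor field into covariant derivatives on spheres, and an enumeration of permutations. Here Proposition \ref{P:split} replaces the first two, and the expansion of $|a+b|^{2k}$ replaces the third. Our operators are self-adjoint by construction, and the uniqueness theorem for $I$ is not needed. No result of \cite{KS1} is used.

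Several ingredients are borrowed, although we prove all of them. The reduction by the slice theorem and a change of the order of integration goes back to \cite[Section 2.15]{Sh1}. The treatment of symmetric tensors as functions on the unit tangent bundle (Lemma \ref{L:dict}) is standard in tensor tomography, see \cite{DS,PSU}. The vector fields $\Xi_k$ below, and the fact that they commute with the Fourier transform, come from \cite{KMSS}. On tensor fields, Proposition \ref{P:split} reduces to \cite[(4.22)]{KS1}, and Lemma \ref{L:gram} amounts to \cite[Lemma 2.15.4]{Sh1} combined with \cite[Lemma 5.5]{KS1}. Our contribution is to recognize \cite[(4.22)]{KS1} as an identity between scalar operators, to prove it by rotations, and to deduce the whole theorem from it.

The paper is organized as follows. In Section 3 we transfer the Sobolev norms to the unit tangent bundle of the sphere, and in Section 4 we transfer tensor fields to the same bundle. Theorems \ref{T:ops} and \ref{T:main} are stated and proved in Section 5. Section 6, on which the proof does not depend, deals with $r=0,1,2$ and with two questions raised in \cite{KS1}.

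\section{The operator $\Delta_\xi$ and the spaces $H^{(r,s)}_t(T\Sb^{n-1})$}

Following \cite{KMSS,KS1}, consider the operators on $T\Sb^{n-1}$
$$
\Xi_k=\frac{\partial}{\partial\xi_k}-x_k\sum_p\xi_p\frac{\partial}{\partial x_p}
-\xi_k\sum_p\xi_p\frac{\partial}{\partial\xi_p},\qquad
\Delta_\xi=-\sum_{k=1}^n\Xi_k^2 .
$$

\begin{definition}
Let $r\ge0$ be an integer, $s\in\R$ and $t>-(n-1)/2$. The space $H^{(r,s)}_t(T\Sb^{n-1})$ is obtained by completing $\Sc(T\Sb^{n-1})$ in the norm
\begin{equation}\label{Hrst}
\|\varphi\|^2_{H^{(r,s)}_t(T\Sb^{n-1})}=\big((\one+\Delta_\xi)^r\varphi,\varphi\big)_{H^s_t(T\Sb^{n-1})}.
\end{equation}
\end{definition}

The tangency of $\Xi_k$ to $T\Sb^{n-1}$ will be seen from \eqref{Xi}, and the positivity of \eqref{Hrst} from \eqref{pos} and \eqref{polar}.

Consider the manifold of orthonormal pairs
$$
\Omega=\{(\omega,\xi)\in\Sb^{n-1}\times\Sb^{n-1}\mid\la\omega,\xi\ra=0\}\subset T\Sb^{n-1}.
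$$
We regard it as the unit tangent bundle of the sphere {\it with base point $\omega$}, not $\xi$. The fiber $\Omega_\omega$ is the unit sphere of $\omega^\perp$. Let $\sigma_\omega$ be the uniform probability measure on the fiber, and let $(\cdot,\cdot)_\Omega$ be the $L^2$-product for the measure $d\mu=d\sigma_\omega(\xi)\,d\omega$. The {\it vertical Laplacian} $\Delta_v$ is the non-negative Laplacian of the fibers; it is zero if $n=2$. The {\it geodesic vector field} $X$ is the generator of the flow
$$
G_\theta(\omega,\xi)=(\omega\cos\theta+\xi\sin\theta,\ \xi\cos\theta-\omega\sin\theta).
$$

The group $O(n)$ acts transitively on $\Omega$, so $\mu$ is the only invariant measure of its total mass. Hence $\mu$ is preserved by every diffeomorphism that commutes with $O(n)$, in particular by $G_\theta$ and by the interchange of $\omega$ and $\xi$. Thus
\begin{equation}\label{inv}
X^*=-X,\qquad d\sigma_\xi(\omega)\,d\xi=d\mu .
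\end{equation}
Adjoints are always understood formally, on smooth functions or fields.

Put $V=\one+\Delta_v$. For $z\ge0$ the operator $T=\Delta_v+zX^*X$ is self-adjoint and non-negative. So are its powers $T^{2k}=(T^k)^*T^k$ and $T^{2k+1}=(T^k)^*TT^k$. Since $V-zX^2=\one+T$, the binomial formula gives
\begin{equation}\label{pos}
\big((V-zX^2)^ru,u\big)_\Omega\ge\|u\|_\Omega^2\qquad\big(u\in C^\infty(\Omega),\ z\ge0\big).
\end{equation}

For a function $\psi$ on $T\Sb^{n-1}$ and $\rho>0$, define $\psi_\rho$ on $\Omega$ by $\psi_\rho(\omega,\xi)=\psi(\rho\omega,\xi)$. The next statement is the key step.

\begin{proposition}\label{P:split}
If $\varphi\in\Sc(T\Sb^{n-1})$ and $\rho>0$, then
$$
\big(\wh{\Delta_\xi\varphi}\big)_\rho=(\Delta_v-X^2)\,\wh\varphi_\rho .
$$
\end{proposition}

\begin{proof}
For $a,b\in\R^n$, let $a\wedge b$ be the skew-symmetric map $x\mapsto\la a,x\ra b-\la b,x\ra a$. The rotations $\exp(\theta\,a\wedge b)$, applied to both $x$ and $\xi$, define a flow on $T\Sb^{n-1}$ that preserves $\Omega$. Its generator $L_{a,b}$ is bilinear and skew-symmetric in $(a,b)$. Write $L_{pq}=L_{e_p,e_q}$ for the standard basis $e_1,\dots,e_n$.

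At a point $(x,\xi)\in T\Sb^{n-1}$ we have $(\xi\wedge e_k)x=-x_k\xi$ and $(\xi\wedge e_k)\xi=e_k-\xi_k\xi$. These are the two components of $\Xi_k$, so
\begin{equation}\label{Xi}
\Xi_k=\sum_p\xi_pL_{pk}.
\end{equation}
When we form $\sum_k\Xi_k^2$, differentiation of the coefficients contributes $\sum_{k,q}(\Xi_k\xi_q)L_{qk}$. This is zero, because $\Xi_k\xi_q=\delta_{kq}-\xi_k\xi_q$ is symmetric in $(k,q)$ and $L_{qk}$ is skew-symmetric. Therefore
\begin{equation}\label{rot}
\Delta_\xi=-\sum_{k,p,q}\xi_p\xi_q\,L_{pk}L_{qk}.
\end{equation}
The map $\varphi\mapsto\wh\varphi_\rho$ commutes with multiplication by $\xi_p$. It also commutes with rotations, and hence with $L_{pq}$ by differentiation under the integral sign. It remains to show that the operator \eqref{rot} equals $\Delta_v-X^2$ on $\Omega$.

Fix $u\in C^\infty(\Omega)$ and a point $(\omega,\xi)\in\Omega$, and let $a$ be the constant vector equal to this $\xi$. By \eqref{rot},
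$$
(\Delta_\xi u)(\omega,\xi)=-\sum_k(L_{a,e_k}^2u)(\omega,\xi).
$$
The sum is the trace of a bilinear form, so we may replace $(e_k)$ with an orthonormal basis $(\xi,\omega,b_1,\dots,b_{n-2})$. The first vector contributes nothing, since $L_{a,a}=0$. Each of the other terms is the second derivative of $u$ at $\theta=0$ along the corresponding orbit through $(\omega,\xi)$. For the vector $\omega$ the orbit is $G_{-\theta}(\omega,\xi)$, and the derivative is $X^2u$. For the vectors $b_k$ the orbits are $(\omega,\,\xi\cos\theta+b_k\sin\theta)$. These are geodesics of the fiber whose initial velocities form an orthonormal basis, so the derivatives add up to $-\Delta_vu$.
\end{proof}

Now pass to polar coordinates $y=\rho\omega$ in \eqref{Hst}, so that $dy=|\Sb^{n-2}|\,\rho^{n-2}\,d\rho\,d\sigma_\xi(\omega)$. By \eqref{inv} and Proposition \ref{P:split}, for $s\in\R$ and $t>-n/2$,
\begin{equation}\label{polar}
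\|\varphi\|^2_{H^{(r,s+1/2)}_{t+1/2}(T\Sb^{n-1})}
=\frac1{2\pi}\int_0^\infty w(\rho)\big((V-X^2)^r\wh\varphi_\rho,\wh\varphi_\rho\big)_\Omega\,d\rho,
\end{equation}
where $w(\rho)=\rho^{2t+n-1}(1+\rho^2)^{s-t}$.

\section{Tensor fields on spheres}

Let $C^\infty(S^m\tau'_{\Sb^{n-1}})$ be the space of smooth complex symmetric tensor fields of rank $m$ on the unit sphere, with the product $(g,h)=\int_{\Sb^{n-1}}\la g,h\ra\,d\omega$. The value $g(\omega)$ is a tensor on $\omega^\perp$. As usual, $j$ is the trace over a pair of indices (zero in ranks $0$ and $1$), $i=j^*$ is the symmetrized product with the metric, $d$ is the symmetrized covariant derivative, and $\delta=-d^*$ is the divergence. These operators commute with $O(n)$.

A smooth field $h$ on $\R^n\setminus\{0\}$ is {\it tangential} if $\sum_py_ph_{pp_2\dots p_m}(y)=0$. For example, $\wh f$ is tangential when $f$ is solenoidal. A tangential field is a family of tensor fields on the spheres $|y|=\rho$. As in \cite[Section 4]{KS1}, the operators $i,j,d$ act on it sphere by sphere, each sphere carrying the metric induced from $\R^n$. On the other hand, $h_\rho(\omega)=h(\rho\omega)$ is a field on the unit sphere. On any sphere, the covariant derivative is the tangential part of the Euclidean one, so the chain rule gives
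\begin{equation}\label{scale}
i(h_\rho)=(ih)_\rho,\qquad j(h_\rho)=(jh)_\rho,\qquad d(h_\rho)=\rho\,(dh)_\rho .
\end{equation}

We turn tensor fields into functions by means of the operator
$$
E_m:C^\infty(S^m\tau'_{\Sb^{n-1}})\to C^\infty(\Omega),\qquad (E_mg)(\omega,\xi)=\la g(\omega),\xi^m\ra .
$$
It is injective, since the $m$th powers of real vectors span the symmetric tensors. Its adjoint is $(E_m^*u)(\omega)=\int u(\omega,\xi)\,\xi^m\,d\sigma_\omega(\xi)$. Let $\Lambda$ be the operator that acts on fields of each rank $m$ by
$$
\Lambda=\big(1+m(m+n-3)\big)\one-m(m-1)\,ij .
$$

\begin{lemma}\label{L:dict}
For every $m\ge0$, we have $XE_m=E_{m+1}d$ and $VE_m=E_m\Lambda$.
\end{lemma}

\begin{proof}
The velocity of a geodesic $\gamma(\theta)$ is parallel, so $\frac{d}{d\theta}\la g(\gamma),\dot\gamma^m\ra=\la\nabla_{\dot\gamma}g,\dot\gamma^m\ra=\la dg,\dot\gamma^{m+1}\ra$. This is the first identity.

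If $F$ is a homogeneous polynomial of degree $m$ on $\R^{n-1}$, then by the polar form of the Euclidean Laplacian, the non-negative spherical Laplacian of $F|_{\Sb^{n-2}}$ is the restriction of $m(m+n-3)F-\sum_k\partial_k^2F$. For $F(\xi)=\la g(\omega),\xi^m\ra$ on $\omega^\perp$, the last sum is $m(m-1)\la jg,\xi^{m-2}\ra$. It equals $m(m-1)\la ijg,\xi^m\ra$ when $|\xi|=1$, which gives the second identity.
\end{proof}

\begin{lemma}\label{L:gram}
Let $N_k=(n-1)(n+1)\cdots(n+2k-3)$ and $N_0=1$. For $m,l\ge0$, the operator $C^{(m,l)}=E_m^*E_{m+2l}$ is given by
\begin{equation}\label{C}
C^{(m,l)}=\frac{m!\,(m+2l)!}{2^l\,N_{m+l}}\sum_{p=0}^{[m/2]}\frac{i^pj^{p+l}}{4^p\,p!\,(p+l)!\,(m-2p)!}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\omega$ and let $a,b\in\omega^\perp$. By orthogonal invariance,
$$
\int\la a,\xi\ra^{2k}\,d\sigma_\omega(\xi)=c_k|a|^{2k},\qquad c_0=1 .
$$
Applying the Laplacian in $a$, we get $(2k-1)c_{k-1}=(n+2k-3)c_k$, so $c_k=(2k)!/(2^kk!\,N_k)$. Take $k=m+l$ and replace $a$ with $a+b$. The right-hand side becomes $c_k(|a|^2+2\la a,b\ra+|b|^2)^k$, and the terms of degree $m$ in $a$ give
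$$
\binom{2k}{m}\int\la b,\xi\ra^{m+2l}\la a,\xi\ra^m\,d\sigma_\omega(\xi)
=c_k\sum_{p=0}^{[m/2]}\frac{k!\,2^{m-2p}\,|a|^{2p}\la a,b\ra^{m-2p}|b|^{2p+2l}}{p!\,(m-2p)!\,(p+l)!}.
$$
The integral is $\la C^{(m,l)}b^{m+2l},a^m\ra$, while
$$
|a|^{2p}\la a,b\ra^{m-2p}|b|^{2p+2l}=\la j^{p+l}b^{m+2l},j^pa^m\ra=\la i^pj^{p+l}b^{m+2l},a^m\ra .
$$
Since powers of vectors span the symmetric tensors, \eqref{C} follows.
\end{proof}

\section{Reshetnyak formulas of arbitrary order}

We call an operator $A$ {\it non-negative} if $(Ag,g)\ge0$ for all $g$, and {\it positive} if the inequality is strict for $g\ne0$.

\begin{theorem}\label{T:ops}
Let $n\ge2$, $m\ge0$ and $r\ge0$ be integers. There are self-adjoint differential operators $A^{(m,r,l)}$ $(0\le l\le r)$ on $C^\infty(S^m\tau'_{\Sb^{n-1}})$ with the following properties.

{\rm(1)} For all $s\in\R$, $t>-n/2$ and $f\in\Sc_{sol}(\R^n;S^m\R^n)$,
\begin{equation}\label{main}
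\begin{aligned}
&\|If\|^2_{H^{(r,s+1/2)}_{t+1/2}(T\Sb^{n-1})}\\
&\quad=\sum_{l=0}^r\int_0^\infty\rho^{2t+2l+n-1}(1+\rho^2)^{s-t}
\int_{\Sb^{n-1}}\la A^{(m,r,l)}\wh f,\wh f\,\ra(\rho\omega)\,d\omega\,d\rho ,
\end{aligned}
\end{equation}
where the operators act on the tangential field $\wh f$ as described in Section 4.

{\rm(2)} They are given by
\begin{equation}\label{closed}
A^{(m,r,l)}=C^{(m,l)}P^{(r,l)},\qquad
P^{(r,l)}=(-1)^l\!\!\sum_{\substack{k_0+\dots+k_l=r-l\\ k_0,\dots,k_l\ge0}}\!\!
\Lambda^{k_0}d^2\Lambda^{k_1}\cdots d^2\Lambda^{k_l}.
\end{equation}
In recurrent form, $P^{(0,0)}=\one$ and $P^{(r+1,l)}=\Lambda P^{(r,l)}-d^2P^{(r,l-1)}$, with $P^{(r,l)}=0$ unless $0\le l\le r$. Thus $A^{(m,r,l)}$ is a non-commutative polynomial in $i,j,d$, homogeneous of degree $2l$ in $d$, whose real coefficients depend only on $(m,n,r,l)$. It commutes with $O(n)$.

{\rm(3)} The operator $\sum_{l=0}^rz^lA^{(m,r,l)}$ is positive for every $z\ge0$; in particular, $A^{(m,r,0)}$ is positive. The operator $A^{(m,r,r)}$ is non-negative.
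\end{theorem}

This is \cite[Theorem 5.1]{KS1} with the operators made explicit. The polynomials are allowed to contain $\delta$ there, but we do not need it. Also, $A^{(m,r,r)}$ is called positive there. For $r\ge1$ this can only be meant in the non-strict sense: $A^{(m,r,r)}$ annihilates every field with $dg=0$, for instance the constants when $m=0$.

\begin{definition}
For $s\in\R$ and $t>-n/2$, let $\|f\|^2_{H^{(r,s)}_{t,sol}(\R^n;S^m\R^n)}$ be the right-hand side of \eqref{main}. The space $H^{(r,s)}_{t,sol}(\R^n;S^m\R^n)$ is obtained by completing $\Sc_{sol}(\R^n;S^m\R^n)$ in this norm.
\end{definition}

By \eqref{scale} and the homogeneity in $d$, we have $\rho^{2l}(A^{(m,r,l)}\wh f\,)_\rho=A^{(m,r,l)}\wh f_\rho$. So the factors $\rho^{2l}$ disappear when everything is written on the unit sphere:
\begin{equation}\label{unit}
\|f\|^2_{H^{(r,s)}_{t,sol}(\R^n;S^m\R^n)}
=\sum_{l=0}^r\int_0^\infty w(\rho)\big(A^{(m,r,l)}\wh f_\rho,\wh f_\rho\big)\,d\rho .
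\end{equation}
Each integral converges, because $2t+n-1>-1$ and every $C^k$-norm of $\wh f_\rho$ is bounded in $\rho$ and decays rapidly as $\rho\to\infty$. By (3) with $z=1$, the expression \eqref{unit} is a positive definite Hermitian form, and the completion is a Hilbert space. We can now state the main result of \cite{KS1}.

\begin{theorem}\label{T:main}
Let $r\ge0$ be an integer, $s\in\R$ and $t>-n/2$. The ray transform has a unique continuous extension from $\Sc_{sol}(\R^n;S^m\R^n)$ to an operator
$$
I:H^{(r,s)}_{t,sol}(\R^n;S^m\R^n)\to H^{(r,s+1/2)}_{t+1/2}(T\Sb^{n-1}).
$$
The extension is an isometric embedding: for every $f$ in the first space,
$$
\|f\|_{H^{(r,s)}_{t,sol}(\R^n;S^m\R^n)}=\|If\|_{H^{(r,s+1/2)}_{t+1/2}(T\Sb^{n-1})}.
$$
\end{theorem}

Indeed, \eqref{main} says that $I$ is a linear isometry on a dense subspace, and the target space is complete.

\begin{proof}[Proof of Theorem \ref{T:ops}]
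Define the operators as the coefficients of a polynomial in $z$:
\begin{equation}\label{gen}
\sum_{l=0}^rz^lA^{(m,r,l)}=E_m^*\,(V-zX^2)^r\,E_m .
\end{equation}
The right-hand side is self-adjoint for every real $z$, hence so are its coefficients. For $z\ge0$ it is positive, by \eqref{pos} and the injectivity of $E_m$. Its leading coefficient is
\begin{equation}\label{top}
A^{(m,r,r)}=(X^rE_m)^*(X^rE_m),
\end{equation}
which is non-negative. This proves (3).

The coefficient of $z^l$ in $(V-zX^2)^r$ is $(-1)^l\sum V^{k_0}X^2V^{k_1}\cdots X^2V^{k_l}$, with the same range of summation as in \eqref{closed}. By Lemma \ref{L:dict}, its composition with $E_m$ is $E_{m+2l}P^{(r,l)}$. Applying $E_m^*$ and Lemma \ref{L:gram}, we obtain (2).

Finally, the slice theorem \eqref{slice} reads $(\wh{If})_\rho=(2\pi)^{1/2}E_m\wh f_\rho$. Inserting this into \eqref{polar}, we get
$$
\|If\|^2_{H^{(r,s+1/2)}_{t+1/2}(T\Sb^{n-1})}
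=\int_0^\infty w(\rho)\big(E_m^*(V-X^2)^rE_m\wh f_\rho,\wh f_\rho\big)\,d\rho .
$$
By \eqref{gen} with $z=1$, this is the right-hand side of \eqref{unit}, and hence of \eqref{main}. This proves (1).
\end{proof}

\section{The formulas of orders $0$, $1$ and $2$}

\subsection{Order zero}
The only operator is $A^{(m,0,0)}=C^{(m,0)}$. Formula \eqref{C} reproduces the coefficients in \cite[(6.2)--(6.3)]{KS1}.

\subsection{Order one}
By \eqref{closed},
$$
A^{(m,1,0)}=C^{(m,0)}\Lambda,\qquad A^{(m,1,1)}=-C^{(m,1)}d^2 .
$$
The following statement is Conjecture 6.1 of \cite{KS1}, where it was verified for $m\le2$.

\begin{corollary}
For all $m\ge0$ and $n\ge2$, the operator
$$
D^{(m)}=-\sum_{p=0}^{[m/2]}\frac{i^pj^{p+1}d^2}{4^p\,p!\,(p+1)!\,(m-2p)!}
$$
on $C^\infty(S^m\tau'_{\Sb^{n-1}})$ is self-adjoint and non-negative.
\end{corollary}

\begin{proof}
By \eqref{C}, $D^{(m)}$ is a positive multiple of $A^{(m,1,1)}$, which equals $(XE_m)^*(XE_m)$ by \eqref{top}.
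\end{proof}

\subsection{Order two}
By \eqref{closed},
$$
A^{(m,2,0)}=C^{(m,0)}\Lambda^2,\quad
A^{(m,2,1)}=-C^{(m,1)}(\Lambda d^2+d^2\Lambda),\quad
A^{(m,2,2)}=C^{(m,2)}d^4 .
$$
Our $A^{(m,1,1)}$ and $A^{(m,2,2)}$ agree with \cite[(6.14), (6.33)]{KS1}, but some of the operators with $l<r$ differ from those listed in the arXiv version of that paper. For example, $A^{(0,2,1)}=-\frac2{n-1}\delta d$, whereas $-\delta d$ is listed. The value for $n=2$ can be checked by expanding $(\one-\partial_\theta^2)^2$ on the circle. A reader comparing the two lists should note that the first formula of \cite[(6.8)]{KS1} must have the coefficient $-m(m-1)$, and that the sum in \cite[(5.34)]{KS1} must run up to $l=q$.

It is suggested in \cite[Section 5]{KS1} that each $A^{(m,r,l)}$ is non-negative. For the operators \eqref{closed}, this fails already in order two.

\begin{proposition}
If $n\ge3$ and $m\ge2$, then $(A^{(m,2,1)}g,g)<0$ for some $g$.
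\end{proposition}

\begin{proof}
By \eqref{gen},
$$
(A^{(m,2,1)}g,g)=2\operatorname{Re}\,(XE_mg,\,XVE_mg)_\Omega .
$$
Let $h$ be the $m$th power of the vector field $(-\omega_2,\omega_1,0,\dots,0)$, and let $u=E_mh=(\omega_1\xi_2-\omega_2\xi_1)^m$. The function $\omega_1\xi_2-\omega_2\xi_1$ is invariant under $G_\theta$. Hence $Xu=0$ and, by Lemma \ref{L:dict},
$$
XVu=-2m(m-1)(\omega_1\xi_1+\omega_2\xi_2)(\omega_1\xi_2-\omega_2\xi_1)^{m-2}.
$$
This does not vanish at $\omega=(e_1+e_3)/\sqrt2$, $\xi=(e_1+e_2-e_3)/\sqrt3$. For $g=h-\varepsilon\Lambda h$ we have $E_mg=u-\varepsilon Vu$, and therefore
$$
(A^{(m,2,1)}g,g)=-2\varepsilon\|XVu\|_\Omega^2+O(\varepsilon^2),
$$
which is negative for small $\varepsilon>0$.
\end{proof}

\end{document}
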